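\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\lk}{\operatorname{lk}}

\title[Endomorphisms of Artin groups of types $\tilde B_n$, $\tilde C_n$, $\tilde D_n$]{Endomorphisms of Artin groups of types $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 6$ we classify the endomorphisms of the Artin groups of affine types $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$, and more generally the homomorphisms between any two of these three groups.

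\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36, secondary: 20F65, 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Affine Artin groups, endomorphisms, orbifold braid groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite set, and choose $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ for each pair of distinct elements $s,t\in S$. These numbers are recorded in a \emph{Coxeter graph} $\Gamma$ on the vertex set $S$. It has an edge between $s$ and $t$ when $m_{s,t}\ge3$, which carries the label $m_{s,t}$ when $m_{s,t}\ge4$. The \emph{Artin group} $A[\Gamma]$ is generated by $S$, with one relation $sts\cdots=tst\cdots$, both sides of length $m_{s,t}$, for each finite $m_{s,t}$. Turning the generators into involutions gives the \emph{Coxeter group} of $\Gamma$. One speaks of \emph{spherical} or \emph{affine} type when this is a finite or a Euclidean reflection group.

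Complete lists of endomorphisms exist for few Artin groups. For braid groups, the automorphisms were found by Dyer and Grossman~\cite{DG}, and the endomorphisms by Castel~\cite{Cas}, Chen, Kordek and Margalit~\cite{CKM} and Orevkov~\cite{Ore}. See~\cite{DHMS} for recent progress on maps between different braid groups. Castel and Paris~\cite{CP} treated type $D_n$ for $n\ge6$. Paris and Soroko treated type $\tilde A_n$ for $n\ge4$~\cite{PS1} and type $B_n$ for $n\ge5$~\cite{PS2}, and they determined the automorphisms in type $D_5$~\cite{PS3}.

Three infinite families of affine type remain. In type $\tilde C_n$, the automorphisms are due to Charney and Crisp~\cite{CC} and the injective endomorphisms to Bell and Margalit~\cite{BM}. The description of all endomorphisms is posed in~\cite[Problem~7.1]{PS2}, where it is listed as open for every $n\ge2$. The same question for $\tilde B_n$ and $\tilde D_n$ is part of~\cite[Problem~7.3]{PS2}.

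This paper answers the question for all three families when $n\ge6$ (see Theorem~\ref{main}). Together with the results above, this gives the endomorphisms of every irreducible Artin group of spherical or affine type with at least ten standard generators. We do not treat $n\le5$ or the exceptional affine types.

A group is \emph{Hopfian} if its surjective endomorphisms are all automorphisms, and \emph{co-Hopfian} if its injective endomorphisms are. The classification shows that the three groups have both properties, and that none of them embeds in, or maps onto, another one (see Corollary~\ref{hopf}). For $A[\tilde C_n]$ the two properties were known, by residual finiteness and by~\cite{BM}.

The plan of the proof comes from~\cite{PS1}. One first normalizes the restriction of a homomorphism to a braid subgroup, and then finds the remaining generators from an intersection pattern of arcs. In~\cite{PS1} both steps take place in a mapping class group, and we know of no embedding of $A[\tilde D_n]$ in such a group. We work instead in Allcock's orbifold braid groups~\cite{All}. Up to a central factor, these are semidirect products of a group $K$ with a braid group, a two-point version of the decomposition studied by Crisp and Paris~\cite{CrP}. Two ingredients are new. The first is an action of $K$ on a $2$-dimensional CAT(0) complex, built in the manner of the Gersten--Stallings triangles of groups~\cite{Sta}, which takes the place of reduction systems of curves. The second is a doubling of strands, which lifts the remaining relations from the orbifold to a punctured sphere, where arcs can be used.

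The results are stated in Section~\ref{sec2}. Section~\ref{sec3} develops the tools, and Section~\ref{sec4} proves the classification.

\section{Definitions and statements}\label{sec2}

Each of the graphs $\tilde B_n$, $\tilde C_n$, $\tilde D_n$ has vertices $t_0,\dots,t_n$ and contains the path $t_1,\dots,t_{n-1}$ with unlabeled edges. We call $t_0$ a \emph{fork} if it is attached to this path by an unlabeled edge to $t_2$, and a \emph{double end} if it is attached by an edge labeled $4$ to $t_1$. The same terms apply to $t_n$, with $t_{n-2}$ and $t_{n-1}$ in place of $t_2$ and $t_1$. The graph $\tilde C_n$ has two double ends and $\tilde D_n$ has two forks. In $\tilde B_n$, the vertex $t_0$ is a fork and $t_n$ is a double end.

We write $\sigma_i=t_i$ for $1\le i\le n-1$. These elements generate a copy of the $n$-strand braid group $\BB_n$. The automorphism which inverts every standard generator is denoted by $\mu$. A homomorphism is \emph{abelian} or \emph{cyclic} if its image is.

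Mark points $u_1,\dots,u_n,p,q,\infty$ on an oriented sphere, and call the last three \emph{special}. Join $u_i$ to $u_{i+1}$ by an arc $a_i$, so that $a_1\cup\dots\cup a_{n-1}$ is an embedded segment missing the special points. We call it the \emph{chain}. Let $\MM_n$ be the group of orientation-preserving mapping classes of the marked sphere which fix each special point. It is also the $n$-strand braid group of the plane punctured at $p$ and $q$. The right Dehn twist about a circle $c$ is denoted by $T_c$.

A \emph{petal} at $u_1$ is a closed disk $E$ which meets the chain only in $u_1\in\partial E$ and has no special point on its boundary. Its \emph{type} is the set of special points that it contains. Let $E^-\subset E\subset E^+$ be the disks bounded by the two sides of a thin annulus around $\partial E$, and put
\[
\tau_E=T_{\partial E^+}T_{\partial E^-}^{-1}\in\MM_n.
\]
This is the braid in which $u_1$ travels once along $\partial E$. It is trivial if the type of $E$ is empty. Petals at $u_n$ are defined in the same way.

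Fix disjoint petals at $u_1$ and $u_n$, of types $\{q\}$ and $\{p\}$, and call the corresponding braids $y_1$ and $x_n$. There is an isomorphism $A[\tilde C_n]\to\MM_n$ which takes $t_0$ to $y_1$, $\sigma_i$ to the right half-twist along $a_i$, and $t_n$ to $x_n$ (see~\cite{All,CC}).

Let $\Gamma$ be one of the three graphs. We say that $q$ is a \emph{cone point} of $\Gamma$ if $t_0$ is a fork, and that $p$ is one if $t_n$ is a fork. Let $G[\Gamma]$ be the quotient of $\MM_n$ by the relation $y_1^2=1$ if $q$ is a cone point and by the relation $x_n^2=1$ if $p$ is a cone point. By Allcock~\cite{All}, $A[\Gamma]$ embeds in $G[\Gamma]$, with
\[
t_0=\begin{cases}y_1&\text{(double end)},\\ y_1\sigma_1y_1&\text{(fork)},\end{cases}
\qquad
t_n=\begin{cases}x_n&\text{(double end)},\\ x_n\sigma_{n-1}x_n&\text{(fork)}.\end{cases}
\]
The image consists of the \emph{even} braids, those whose total winding number around each cone point is even. It is normal, of index $1$, $2$ or $4$. The involutions $y_1$ and $x_n$, when present, act on it as the graph automorphisms $t_0\leftrightarrow t_1$ and $t_n\leftrightarrow t_{n-1}$.

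Now let $E$ and $E'$ be any disjoint petals at $u_1$ and $u_n$. Let $J$ and $J'$ be their types, and let $J''$ be the set of remaining special points. The graph
\[
\Lambda=\partial E\cup a_1\cup\dots\cup a_{n-1}\cup\partial E'
\]
cuts the sphere into three disks, containing $J$, $J'$ and $J''$. A regular neighborhood of $\Lambda$ is a disk with two holes, so
\begin{equation}\label{psi}
y_1\mapsto\tau_E,\qquad \sigma_i\mapsto\sigma_i,\qquad x_n\mapsto\tau_{E'}
\end{equation}
defines an endomorphism of $\MM_n$. All $27$ ordered partitions $(J,J',J'')$ occur. Two pairs of petals with the same types differ by a mapping class which preserves every $a_i$, so the endomorphism depends only on $(J,J')$ up to conjugation.

Let $\Gamma,\Gamma'\in\{\tilde B_n,\tilde C_n,\tilde D_n\}$. We call $(J,J')$ \emph{admissible} if, at each fork of $\Gamma$, the type of the petal on that side is either empty or a single cone point of $\Gamma'$. In that case \eqref{psi} descends to a homomorphism
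\[
\psi_{J,J'}\colon G[\Gamma]\to G[\Gamma'].
\]
We denote by $Z_{J,J'}$ the centralizer of $\psi_{J,J'}(A[\Gamma])$ in $G[\Gamma']$. Here is our main result.

\begin{thm}\label{main}
Let $n\ge6$, let $\Gamma,\Gamma'\in\{\tilde B_n,\tilde C_n,\tilde D_n\}$, and let $\varphi\colon A[\Gamma]\to A[\Gamma']$ be a homomorphism. Up to conjugation in $G[\Gamma']$ and precomposition with $\mu$, one of the following holds.
\begin{itemize}
\item[(1)] $\varphi$ is abelian.
\item[(2)] There are an admissible pair $(J,J')$ and an abelian homomorphism $\zeta\colon A[\Gamma]\to Z_{J,J'}$ such that $\varphi(g)=\psi_{J,J'}(g)\,\zeta(g)$ for all $g\in A[\Gamma]$.
\end{itemize}
\end{thm}

Conversely, the formula in (2) always defines a homomorphism to $G[\Gamma']$. Its image lies in $A[\Gamma']$ exactly when the images of $t_0,\dots,t_n$ are even. The groups $Z_{J,J'}$ are as follows.

\begin{prop}\label{centr}
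Let $n\ge6$. The projection $\MM_n\to G[\Gamma']$ restricts to an isomorphism onto $Z_{J,J'}$ from the group of mapping classes supported in the three disks complementary to $\Lambda$. Hence:
\begin{itemize}
\item[(1)] If $J,J',J''$ are singletons, then $Z_{J,J'}$ is trivial.
\item[(2)] If one of them has two elements, then $Z_{J,J'}\simeq\Z$ is generated by the Dehn twist about a circle surrounding these two points in their disk.
\item[(3)] If one of them has three elements, then $Z_{J,J'}\simeq F_2\times\Z$.
\end{itemize}
\end{prop}

Both statements are proved in Section~\ref{sec4}. For endomorphisms of $A[\tilde C_n]$, all $27$ pairs are admissible, and Case~(2) of the theorem reads
\[
t_0\mapsto\tau_Ew,\qquad \sigma_i\mapsto\sigma_iz,\qquad t_n\mapsto\tau_{E'}w',
\]
where $w,z,w'$ are arbitrary pairwise commuting elements of $Z_{J,J'}$. For endomorphisms of $A[\tilde B_n]$ we need $J\subset\{q\}$, and Case~(2) reads
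\[
t_0\mapsto\tau_E\sigma_1\tau_Ez,\qquad \sigma_i\mapsto\sigma_iz,\qquad t_n\mapsto\tau_{E'}w'.
\]
Here $z,w'\in Z_{J,J'}$ commute, $z$ is even, and $w'$ has the parity of $|J'\cap\{q,\infty\}|$.

In type $\tilde D_n$ the list is short enough to be given without petals. Let $\Aut^*(\tilde D_n)$ be the group generated by $\mu$ and the graph automorphisms. Let $c$ generate the center of $\langle t_0,\dots,t_{n-1}\rangle\simeq A[D_n]$. For $j\in\Z$, and for $z\in A[\tilde D_n]$ commuting with $\BB_n$, define endomorphisms by
\begin{align*}
\alpha_j(t_i)&=t_ic^j\quad(0\le i\le n-1),&\alpha_j(t_n)&=t_{n-1}c^j,\\
\beta_z(t_i)&=t_iz\quad(1\le i\le n-1),&\beta_z(t_0)&=t_1z,\quad \beta_z(t_n)=t_{n-1}z.
\end{align*}
By Proposition~\ref{centr}, $z$ ranges over a finite index subgroup of $F_2\times\Z$.

\begin{corl}\label{typeD}
Let $n\ge6$. Every endomorphism of $A[\tilde D_n]$ is conjugate to one of the following, where $\chi,\chi'\in\Aut^*(\tilde D_n)$:
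\[
\text{a cyclic endomorphism},\qquad \chi,\qquad \chi\circ\alpha_j\circ\chi',\qquad \chi\circ\beta_z\circ\chi'.
\]
\end{corl}

\begin{proof}
All standard generators are conjugate, so abelian endomorphisms are cyclic. Conjugation by an element of $G[\tilde D_n]$ is an inner automorphism composed with a graph automorphism.

Let $\eta$ be the graph automorphism $t_i\mapsto t_{n-i}$. It is induced by a rotation of the sphere which reverses the chain and exchanges $p$ with $q$. The half-twist $\Delta\in\BB_n$ reverses the chain and fixes the special points. Composing with $\eta$ on either side and conjugating by $\Delta$, we can therefore exchange $p$ with $q$, or $J$ with $J'$. This reduces the admissible pairs to $(\{q\},\{p\})$, $(\{q\},\varnothing)$ and $(\varnothing,\varnothing)$.

The first pair gives the identity, by Proposition~\ref{centr}, and the third gives the maps $\beta_z$. For the second, $Z_{J,J'}$ is generated by the twist about a circle enclosing $q$ and the chain. This twist lies in $\langle y_1,\BB_n\rangle$, whose even part is $\langle t_0,\dots,t_{n-1}\rangle$. So the even part of $Z_{J,J'}$ is $\langle c\rangle$, and we obtain the maps $\alpha_j$.
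\end{proof}

\begin{corl}\label{hopf}
Let $n\ge6$ and $\Gamma,\Gamma'\in\{\tilde B_n,\tilde C_n,\tilde D_n\}$. If $\varphi\colon A[\Gamma]\to A[\Gamma']$ is injective or surjective, then $\Gamma=\Gamma'$ and $\varphi$ is an automorphism. In particular, $A[\Gamma]$ is Hopfian and co-Hopfian.
\end{corl}

\begin{proof}
The map $\varphi$ is not abelian, so we may assume that $\varphi=\psi\zeta$ with $\psi=\psi_{J,J'}$.

Suppose that $J,J',J''$ are not all singletons. Then $Z_{J,J'}$ has infinite center, and this center commutes with the image of $\varphi$. The centralizer of $A[\Gamma']$ in $G[\Gamma']$ is trivial, by Proposition~\ref{centr} applied to the identity. So $\varphi$ is not surjective.

Moreover, one of $J,J',J''$ is empty. Hence $\psi(\tau_F)=1$ for a petal $F$ containing exactly one special point. By symmetry, say that $F$ is a petal at $u_1$. The element $g=\tau_F\sigma_1\tau_F^{-1}\sigma_1^{-1}\in A[\Gamma]$ is nontrivial, since its first strand is nontrivial in the orbifold fundamental group of the plane. We have $\psi(g)=1$. Since $\sigma_1$ is conjugate to $\sigma_3$, which commutes with $\tau_F$, we also have $\zeta(g)=1$. So $\varphi$ is not injective either.

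Therefore $J,J',J''$ are singletons, $\zeta$ is trivial, and $\psi$ is induced by a homeomorphism of the sphere. This homeomorphism takes the cone points of $\Gamma$ to cone points of $\Gamma'$. Since $\psi\colon G[\Gamma]\to G[\Gamma']$ is onto and $\psi(A[\Gamma])\subset A[\Gamma']$, comparing indices shows that $\Gamma'$ has no more cone points than $\Gamma$. Thus $\Gamma=\Gamma'$, the map $\psi$ is an automorphism of $G[\Gamma]$, and $\psi(A[\Gamma])=A[\Gamma]$.
\end{proof}

\section{Preliminaries}\label{sec3}

We fix the target graph $\Gamma'$. Put $k=2$ if $p$ is a cone point and $k=\infty$ otherwise, and define $l$ likewise for $q$. Relations with an infinite exponent are omitted. We write $G_n=G[\Gamma']$, and we use the same quotient of $\MM_n$ for every $n\ge1$. The index $n$ is dropped when it is clear. The case $k=l=\infty$ gives $G=\MM$, so everything proved about $G$ also applies to $\MM$.

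For an interval $I$ of $[1,n]=\{1,\dots,n\}$, let $\BB_I$ be the group generated by the $\sigma_i$ with $i,i+1\in I$, and let $\BB_I'$ be its commutator subgroup. The full twist of $\BB_n$ is $\Delta^2$. We write $C_H(Q)$ for the centralizer of $Q$ in $H$, and $H^Q$ for the subgroup of $H$ fixed by an action of $Q$.

\subsection{Key decompositions}

Name the strands of $\BB_{n+2}$, in order, $p,q,u_1,\dots,u_n$, and let $e_1,\dots,e_{n+1}$ be its standard generators. Let $\hat\MM_n$ be the subgroup of braids whose permutation fixes $p$ and $q$. Put
\begin{gather*}
\sigma_i=e_{i+2},\qquad s=e_1^2,\qquad y_1=e_2^2,\qquad x_1=e_1^{-1}y_1e_1,\\
x_{i+1}=\sigma_ix_i\sigma_i^{-1},\qquad y_{i+1}=\sigma_iy_i\sigma_i^{-1}.
\end{gather*}
Deleting $p$ and $q$ gives a split surjection $\hat\MM_n\to\BB_n$. Its kernel is generated by $s$ and the $x_i,y_i$, with defining relations
\begin{align}
&sx_iy_i=x_iy_is=y_isx_i&&(1\le i\le n),\label{R1}\\
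&[y_i,x_j]=[sx_is^{-1},y_j]=1&&(1\le i<j\le n).\label{R2}
\end{align}
Indeed, these are standard pure braid relations, and they determine the action of $\langle y_j\rangle\simeq F_n$ on $\langle s,x_i\rangle\simeq F_{n+1}$ in Artin's decomposition of the kernel.

Conjugation by $\sigma_i$ fixes $s$, $x_ix_{i+1}$, $y_iy_{i+1}$, and the $x_j,y_j$ with $j\ne i,i+1$. For an interval $I$, let $x_I$ and $y_I$ be the products, in increasing order, of the $x_i$ and of the $y_i$ with $i\in I$. Put $\theta_I=sx_Iy_I$. Relation \eqref{R1} also holds for $x_I,y_I$. We abbreviate $x_{[1,n]},y_{[1,n]},\theta_{[1,n]}$ to $x,y,\theta$. The full twist of $\BB_{n+2}$ is $\Omega=\theta\Delta^2$.

Let $\lk\colon\hat\MM_n\to\Z$ be the linking number of $p$ and $q$. It takes $s$ and $\Omega$ to $1$, and the $x_i,y_i,\sigma_i$ to $0$. Its kernel is $\MM_n$, with $y_1,\sigma_i,x_n$ as in Section~\ref{sec2}. (These elements are the conjugates of $e_1^2,e_2,\dots,e_n,e_{n+1}^2$ by $e_1^{-1}\cdots e_{n+1}^{-1}$.) Adding the relations $x_i^k=y_i^l=1$ to $\hat\MM_n$, we obtain a group
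\[
\hat G_n=G_n\times\langle\Omega\rangle=K_n\rtimes\BB_n,
\]
where $K_n$ is presented by \eqref{R1}, \eqref{R2} and $x_i^k=y_i^l=1$. Let $\rho\colon\hat\MM\to\hat G$ and $\pi\colon\hat G\to\BB_n$ be the projections.

The subgroups $X=\langle x_1,\dots,x_n\rangle$ and $Y=\langle y_1,\dots,y_n\rangle$ of $K$ are free products of cyclic groups of order $k$ and $l$, respectively. Killing $s$ gives a surjection $K\to X\times Y$. It yields projections $\pi_X\colon\hat G\to X\rtimes\BB_n$ and $\pi_Y\colon\hat G\to Y\rtimes\BB_n$.

Deleting the strand $u_i$ defines a homomorphism $f_i$ to $\hat G_{n-1}$, on the subgroup of $\hat G_n$ which fixes $u_i$. It commutes with $\rho$ and respects both decompositions of $\hat G$. If $g$ fixes $u_i$ and $u_{i+1}$, then
\begin{equation}\label{swap}
f_i(\sigma_ig\sigma_i^{-1})=f_{i+1}(g),\qquad f_{i+1}(\sigma_ig\sigma_i^{-1})=f_i(g).
\end{equation}

If $k=\infty$, then $X\rtimes\BB_n$ is the subgroup of $\BB_{n+1}$ fixing one strand. If $k=2$, its even elements form $A[D_n]$, on which $x_n$ acts as the graph automorphism~\cite{All,CrP}. The following statement, which holds equally for $Y$, is our starting point.

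\begin{thm}[Castel~\cite{Cas}, Chen--Kordek--Margalit~\cite{CKM}, Castel--Paris~\cite{CP}]\label{one}
Let $n\ge6$, and let $\chi\colon\BB_n\to X\rtimes\BB_n$ be a non-cyclic homomorphism. If $k=2$, assume that its image is even. Then there are $g\in X\rtimes\BB_n$, $\varepsilon\in\{\pm1\}$ and $a,b\in\Z$ such that $\chi(\sigma_i)=g\,\sigma_i^{\varepsilon}x^a\Delta^{2b}g^{-1}$ for all $i$.
\end{thm}

For $k=2$ this is~\cite[Theorem~2.2]{CP}. For $k=\infty$ it is the classification of homomorphisms $\BB_n\to\BB_{n+1}$, stated in~\cite[Theorem~3.3]{PS1}. There the conjugating braid lies in $X\rtimes\BB_n$, because the extra strand is the only one fixed by all the $\chi(\sigma_i)$. In both cases the cited result gives $\chi(\sigma_i)=g\sigma_i^\varepsilon wg^{-1}$ with $w$ centralizing $\BB_n$. Since $\Delta^2$ acts on $X$ as conjugation by $x^{-1}$, we have $X^{\BB_n}=\langle x\rangle$, and so $w=x^a\Delta^{2b}$.

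\subsection{Mapping class groups}

We use the following standard facts, for which~\cite{FM} is a general reference.
\begin{itemize}
\item[(M1)] A half-twist determines its arc up to isotopy~\cite[Corollary~3.6]{PS1}. So a mapping class commutes with a half-twist exactly when it preserves the class of the arc.
\item[(M2)] A product of nonzero powers of Dehn twists about disjoint, non-isotopic essential circles determines these circles and their exponents. If two such products commute, then their circles can be made disjoint~\cite{BLM}.
\item[(M3)] Geodesic representatives put finitely many arcs and circles pairwise in minimal position. We also use the Alexander method~\cite[Section~2.3]{FM}.
\item[(M4)] If $|I|\ge3$, then $C_{\BB_n}(\BB_I)$ is the mapping class group of the complement of a regular neighborhood of the part of the chain indexed by $I$~\cite{FRZ}.
\end{itemize}

\subsection{A square of groups}

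Let $n\ge2$, and split $[1,n]$ into nonempty intervals $L<R$. Let $K_L,X_L,Y_L$ be the subgroups generated by the generators of $K,X,Y$ with indices in $L$, where $s$ is included in $K_L$. Define $K_R,X_R,Y_R$ similarly. Killing the other generators shows that $K_L\simeq K_{|L|}$ and $K_R\simeq K_{|R|}$.

Take a unit square with vertices $v_L,v_1,v_R,v_2$ in cyclic order. Cut it into two triangles along the \emph{diagonal} $e=[v_L,v_R]$, and call the other four edges \emph{sides}. Attach the trivial group to each triangle, $\langle s\rangle$ to $e$, and the following groups to the vertices and sides:
\[
\begin{array}{cccc}
v_L&v_R&v_1&v_2\\
K_L&K_R&Y_L\times X_R&sX_Ls^{-1}\times Y_R\\[6pt]
{[v_L,v_1]}&{[v_1,v_R]}&{[v_L,v_2]}&{[v_2,v_R]}\\
Y_L&X_R&sX_Ls^{-1}&Y_R
\end{array}
\]
The presentation of $K$ says that $K$ is the colimit of these \emph{local groups}. Each local group is preserved by $\BB_L\times\BB_R$, and is the image of a retraction of $K$ which commutes with this action. To get the retraction, kill the generators indexed by $L$ or by $R$, or use $\lk$, or factor through $X\times Y$.

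Let $\XX$ be the development of this complex of groups. It is a simply connected piecewise Euclidean complex whose cells are the cosets of the local groups, and the square is a strict fundamental domain for $K$ (see~\cite[Chapter~II.12]{BH}). The action extends to $K\rtimes(\BB_L\times\BB_R)$, with $\BB_L\times\BB_R$ fixing the square pointwise.

Let $\TT_X$ and $\TT_Y$ be the Bass--Serre trees of $X_L*X_R$ and $Y_L*Y_R$, with edges of length $1$. There is a $K$-equivariant map
\[
\Pi\colon\XX\to\TT_X\times\TT_Y
\]
which is an isometry on each square. It takes $v_L,v_R,v_1,v_2$ to $(X_L,Y_L)$, $(X_R,Y_R)$, $(X_R,Y_L)$, $(X_L,Y_R)$. Since $\Pi$ is $1$-Lipschitz, a path is a geodesic if $\Pi$ maps it to a geodesic of the same length.

\begin{prop}\label{cat}
The complex $\XX$ is CAT(0).
\end{prop}

\begin{proof}
We argue by induction on $n$, proving at the same time the following statement about $K_n$, for $n\ge1$.
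\begin{itemize}
\item[$(*)$] Let $1\le j\le3$. If $w_1,\dots,w_j$ are nontrivial and lie all in $X$ or all in $Y$, and $m_1,\dots,m_j$ are nonzero integers, then $w_1s^{m_1}\cdots w_js^{m_j}\ne1$.
\end{itemize}

\emph{The case $n=1$.} We have $K_1=(\langle x\rangle*\langle y\rangle)\times\langle\theta\rangle$ and $s=\theta(xy)^{-1}$. A relation as in $(*)$ forces $\sum m_i=0$. After inversion, cyclic permutation and renaming, it becomes
\[
w_1(xy)^aw_2(xy)^bw_3=(xy)^{a+b}\qquad\text{or}\qquad w_1(xy)^aw_3=(xy)^a,
\]
with $a,b>0$. Suppose that the $w_i$ lie in $\langle y\rangle$. The two sides are written with the same number of letters $x$, and the right side is reduced. So no two letters $x$ merge on the left, and the reduced form of the left side begins with $w_1$. This is a contradiction. If the $w_i$ lie in $\langle x\rangle$, count the letters $y$ and look at the last syllable instead.

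\emph{The link condition.} Let $n\ge2$. The links of $v_1$ and $v_2$ are complete bipartite graphs with edges of length $\pi/2$. In the link of $v_L$, every edge has length $\pi/4$ and joins a diagonal to a side. An embedded cycle of length less than $2\pi$ has $2j$ edges with $j\le3$. It gives a relation $w_1s^{m_1}\cdots w_js^{m_j}=1$ in $K_L$, where each $w_i$ is a nontrivial element of $Y_L$ or of $sX_Ls^{-1}$. Moreover, $m_i\ne0$ whenever $w_i$ and its cyclic successor lie in the same one of these two groups.

Projecting to $X\times Y$ shows that neither group can occur exactly once. As $j\le3$, only one of them occurs. Up to conjugation by $s$, this contradicts $(*)$ for $K_L$. The same argument applies at $v_R$. So $\XX$ is CAT(0), by~\cite[Chapter~II.5]{BH}.

\emph{The statement $(*)$ for $K_n$.} Suppose that a relation holds with all $w_i\in Y$. Then $w_1\cdots w_j=1$. By induction not all the $w_i$ lie in $Y_L$, so at least two lie outside $Y_L$.

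Put $d=[v_L,v_2]$. For $w\in Y\setminus Y_L$, the geodesic from $v_L$ to $wv_L$ consists of $Y$-translates of $d$, as one sees by lifting a geodesic of $\{X_L\}\times\TT_Y$. Put $g_i=w_1s^{m_1}\cdots w_is^{m_i}$, and consider the closed geodesic polygon with vertices $g_iv_L$. Its $i$-th side is nondegenerate exactly when $w_i\notin Y_L$. So it has two or three nondegenerate sides, and they are cyclically consecutive.

Suppose that the sides $i$ and $i+1$ are nondegenerate. Translated by $g_i^{-1}$, they leave $v_L$ along edges $s^{-m_i}w'd$ and $w''d$, with $w',w''\in Y_L$. These edges are distinct, since $m_i\ne0$ and $\lk$ vanishes on $Y_L$ and on the stabilizer of $d$. Neither is a diagonal, so their angle is at least $\pi/2$. We obtain either a geodesic bigon with a nonzero angle or a geodesic triangle with angle sum at least $3\pi/2$. Both are impossible. For $w_i\in X$, use $d=[v_L,v_1]$.
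\end{proof}

Cellular isometries of $\XX$ are elliptic or hyperbolic~\cite{Bri}. If $g$ is hyperbolic, the union of its axes splits as $\Min(g)=\TT\times\R$. An isometry commuting with $g$ preserves this splitting and acts on $\R$ by a translation~\cite[Theorem~II.6.8]{BH}. Since $\XX$ has dimension $2$, the factor $\TT$ is an $\R$-tree. We will combine this with a well-known fact (compare~\cite{CV}).

\begin{lem}\label{tree}
If $m\ge5$ and $\BB_m$ acts by isometries on an $\R$-tree, then $\BB_m'$ has a fixed point.
\end{lem}

\begin{proof}
The generators are conjugate, so they are all hyperbolic or all elliptic. In the first case commuting generators have the same axis, and the commutation graph of the generators is connected. So $\BB_m$ translates along a line, which $\BB_m'$ fixes.

In the second case commuting generators have a common fixed point. If $\sigma_i$ and $\sigma_{i+1}$ had none, then $(\sigma_i\sigma_{i+1})^3$ would be hyperbolic. Both generators commute with this element, so both would fix its axis, a contradiction. Helly's theorem for trees now gives a global fixed point.
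\end{proof}

\begin{lem}\label{hex}
Let $c_1,c_2,c_3\in K$ commute pairwise and satisfy $c_1c_2c_3=1$. If conjugation by some $g\in K$ permutes them cyclically, then $c_1=1$.
\end{lem}

\begin{proof}
Put $V=\langle c_1,c_2,c_3\rangle$. If $V$ is cyclic of order $1$, $2$ or $\infty$, then $g$ acts on it by $\pm1$, and $c_1=1$ follows. So the statement holds in every free product of cyclic groups of order $2$ or $\infty$. It passes to direct products, so it holds in $K_1$. We proceed by induction on $n$.

Suppose that the $c_i$ are elliptic on $\XX$. The fixed set of $V$ is then a nonempty connected subcomplex preserved by $g$. If it contains an edge, then $V$ is conjugate into an edge group, so it is cyclic of order $1$, $2$ or $\infty$. Otherwise it is a single vertex, and $\langle V,g\rangle$ is conjugate into a vertex group, where the statement is known.

Suppose that the $c_i$ are hyperbolic. They have the same translation length. According as $c_2$ is elliptic or hyperbolic on the tree factor of $\Min(c_1)$, the group $V$ acts by translations on a line or on a flat plane. The three translation vectors have the same nonzero length and have sum zero, which rules out a line. A flat plane in $\XX$ is tiled by right isosceles triangles, adjacent ones being mirror images. Its vertices therefore lie in a square lattice. The translations preserve the tiling, and a square lattice contains no equilateral triangle. So this case does not occur.
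\end{proof}

\subsection{Centralizers of braid subgroups}

\begin{lem}\label{fix}
Let $Q$ be a subgroup of $\BB_L\times\BB_R$. Then $K^Q$ is the colimit of the square of groups obtained by replacing each local group $H$ with $H^Q$.
\end{lem}

\begin{proof}
Let $gH$ be a cell fixed by $Q$, and let $r\colon K\to H$ be the equivariant retraction. Then $g\,r(g)^{-1}$ is the only element of $gH\cap\ker r$, so it lies in $K^Q$. Hence the square is a strict fundamental domain for the action of $K^Q$ on the fixed set of $Q$. This fixed set is convex, hence simply connected, and~\cite[Corollary~II.12.21]{BH} applies.
\end{proof}

\begin{lem}\label{theta}
Let $n\ge2$. Then $K^{\BB_n}=C_K(\theta)=\langle\theta\rangle\times\langle s,y\rangle\simeq\Z\times F_2$.
\end{lem}

\begin{proof}
The group $\BB_n$ fixes $\theta$, $s$ and $y$. Since $\Omega$ is central, $\Delta^2$ acts on $K$ as conjugation by $\theta^{-1}$. So it suffices to determine $C_K(\theta)$.

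We have $\theta=\theta_Ls^{-1}\theta_R$, so $e\cup\theta_Le$ is a path from $v_R$ to $\theta v_R$. Its translates under $\langle\theta\rangle$ form a path $\ell$. The map $\Pi$ takes $\ell$ to a diagonal line in the plane $\operatorname{axis}(x)\times\operatorname{axis}(y)$, so $\ell$ is an axis of $\theta$. It is fixed pointwise by $s$. An element of $C_K(\theta)$ which preserves $\ell$ translates it by an even number of edges. So the stabilizer of $\ell$ in $C_K(\theta)$ is $\langle\theta\rangle\times\langle s\rangle$.

The line $y^{-1}\ell$ is another axis of $\theta$. Its image under $\Pi$ is at distance $\sqrt2$ from $\Pi(\ell)$. It contains the edge
\[
y^{-1}\theta_Le=\gamma e,\qquad\text{where }\gamma=y_R^{-1}(sx_Ls^{-1})\text{ fixes }v_2.
\]
Let $o$ be the midpoint of $e$. The path $[o,v_2]\cup[v_2,\gamma o]$ has length $\sqrt2$, so it is a common perpendicular of $\ell$ and $y^{-1}\ell$. Thus these two axes bound a flat strip $S$ which contains this path. In the same way, $x^{-1}\theta_Le=x_R^{-1}y_Le$ shows that the strip between $\ell$ and $x^{-1}\ell$ contains $[o,v_1]$. Since $\theta=ysx$, we have $x^{-1}\ell=y\ell$, so this second strip is $yS$.

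Write $\Min(\theta)=\TT\times\R$, and view $S$ as a segment in $\TT$. Each direction of $\TT$ at $\ell$ determines a triangle containing $e$. These triangles are the $\langle s\rangle$-translates of the two triangles of the square. Hence the directions at $\ell$ are exactly those of the strips $s^jS$ and $s^jyS$, $j\in\Z$, and they are all distinct.

Every axis in the interior of $S$ meets the interior of a triangle. This is clear unless the axis passes through $v_2$. There it makes a right angle with $[v_2,o]$, so it bisects the corner of a triangle. Near an interior point of a triangle, $\XX$ is a surface. So $\TT$ has no branch point in the interior of $S$.

It follows that $\TT$ is a simplicial tree whose branch points are the translates of $\ell$ under $\langle s,y\rangle$. The group $C_K(\theta)/\langle\theta\rangle$ acts on it with one orbit of vertices. The stabilizer $\langle s\rangle$ of $\ell$ acts freely on the edges at $\ell$, with two orbits, represented by $S$ and $yS$. So there are no inversions, edge stabilizers are trivial, and the quotient graph is a loop. By Bass--Serre theory, $C_K(\theta)/\langle\theta\rangle$ is free on $s$ and $y$.
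\end{proof}

\begin{prop}\label{cable}
Let $I_1<\dots<I_r$ be a partition of $[1,n]$ into intervals, and put $Q=\BB_{I_1}\times\dots\times\BB_{I_r}$. Then $K^Q$ is generated by $s$ and the elements $x_{I_j},y_{I_j}$. Defining relations are \eqref{R1} and \eqref{R2}, written for these $r$ pairs, together with $x_{I_j}^k=y_{I_j}^l=1$ for those $j$ with $|I_j|=1$.
\end{prop}

\begin{proof}
Let $r=1$. The case $n=1$ is trivial. For $n\ge2$ the proposed presentation defines $\langle sxy\rangle\times F(s,y)$, so Lemma~\ref{theta} applies.

For $r\ge2$, take $L=I_1$ and use Lemma~\ref{fix}. The groups $K_L^Q$ and $K_R^Q$ are known by induction on $r$. The groups $X_L^Q,Y_L^Q,X_R^Q,Y_R^Q$ are their images under the equivariant retractions, so they are generated by the corresponding $x_{I_j}$ or $y_{I_j}$. The colimit has the stated presentation.
\end{proof}

\begin{corl}\label{tools}
In the following, $C(\cdot)$ may be read throughout as the centralizer in $G$, in $\hat G$, or in $K$.
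\begin{itemize}
\item[(1)] If $Q$ is as in Proposition~\ref{cable} and all $|I_j|\ge2$, then $\rho\colon C_\MM(Q)\to C_G(Q)$ is an isomorphism.
\item[(2)] If $|I|\ge4$, then $C(\BB_I')=C(\BB_I)$.
\item[(3)] If $|I|\ge4$, then $C(\BB_I)$ fixes each $u_i$ with $i\in I$. The maps $f_i$, $i\in I$, restrict to one and the same isomorphism from $C(\BB_I)$ onto the centralizer of $\BB_{I\setminus\{\max I\}}$ in the corresponding group on $n-1$ strands.
\end{itemize}
\end{corl}

\begin{proof}
For any subgroup $Q$ of $\BB_n$ we have
\[
C_{\hat G}(Q)=C_G(Q)\times\langle\Omega\rangle=K^Q\rtimes C_{\BB_n}(Q).
\]
Part (1) follows, because the presentation of $K^Q$ then does not involve $k$ or $l$. Part (3) follows from Proposition~\ref{cable}, (M4) and \eqref{swap}.

For (2), let $i=\min I$. Then $\BB_I'$ contains $\sigma_i\sigma_{i+2}^{-1}$, and $\BB_I$ is generated by $\BB_I'$ and $\sigma_i$. So it suffices to show that an element commuting with $\sigma_i\sigma_{i+2}^{-1}$ commutes with $\sigma_i$. In $\BB_n$ this follows from (M2), applied to $\sigma_i^2\sigma_{i+2}^{-2}$. In $K$, apply Lemma~\ref{fix} with $L=[1,i+1]$. In each local group, an element fixed by $\sigma_i\sigma_{i+2}^{-1}$ is fixed by $\sigma_i$, and these elements generate the fixed subgroup in $K$.
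\end{proof}

\section{Proofs}\label{sec4}

We begin with the restriction to the braid subgroup.

\begin{prop}\label{braid}
Let $n\ge6$, and let $\varphi\colon\BB_n\to A[\Gamma']$ be a non-cyclic homomorphism. Then there are $g\in G$, $\varepsilon\in\{\pm1\}$ and $z\in C_G(\BB_n)$ such that $\varphi(\sigma_i)=g\sigma_i^\varepsilon zg^{-1}$ for all $i$.
\end{prop}

\begin{proof}
Since $\hat G=G\times\langle\Omega\rangle$, it suffices to find $g$ and $z$ in $\hat G$.

\emph{Step 1: Reduction to a section of $\pi$.} Suppose that $\pi\circ\varphi$ is cyclic, so that $\varphi(\BB_n')\subset K$. There is a braid which permutes $\sigma_1,\sigma_3,\sigma_5$ cyclically by conjugation. Multiplying it by a power of $\sigma_1$, we may take it in $\BB_n'$. Lemma~\ref{hex}, applied to the images of $\sigma_1\sigma_3^{-1}$, $\sigma_3\sigma_5^{-1}$ and $\sigma_5\sigma_1^{-1}$, gives $\varphi(\sigma_1)=\varphi(\sigma_3)$. The braid relations then force $\varphi$ to be cyclic, a contradiction.

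So Theorem~\ref{one} applies to $\pi_X\circ\varphi$ and $\pi_Y\circ\varphi$. In particular, $\pi\circ\varphi$ is conjugate to a map $\sigma_i\mapsto\sigma_i^\varepsilon\Delta^{2b}$. We conjugate $\varphi$, precompose it with the inversion if $\varepsilon=-1$, and multiply all the $\varphi(\sigma_i)$ by a common power of $\Omega$, so as to get $\pi\circ\varphi=\mathrm{id}$. These changes do not affect the form of the conclusion, either here or in Theorem~\ref{one}.

Write $\pi_X\varphi(\sigma_i)=g\sigma_i^\varepsilon x^a\Delta^{2b}g^{-1}$ for the new $\varphi$. Applying $\pi$ and comparing exponent sums gives $\varepsilon=1$ and $b=0$. Then $\pi(g)$ is central in $\BB_n$, so we may take $g\in X$. The same holds for $Y$. After conjugation by an element of $K$ we have
\begin{equation}\label{norm}
\pi_X\varphi(\sigma_i)=\sigma_ix^a,\qquad \pi_Y\varphi(\sigma_i)=\sigma_iy^{a'}\qquad(1\le i\le n-1).
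\end{equation}

\emph{Step 2: The restriction to $\BB_{[2,n]}'$.} Take $L=\{1\}$ and $R=[2,n]$, so that $\varphi(\BB_R)$ acts on $\XX$. The element $\kappa=\varphi(\Delta^2)\Omega^{-1}$ lies in $K$ and commutes with the image of $\varphi$. By \eqref{norm}, its image in $X$ is $x^{an(n-1)-1}$. The exponent is nonzero, so this image is hyperbolic on $\TT_X$. Hence $\kappa$ is hyperbolic on $\XX$.

By Lemma~\ref{tree}, $\varphi(\BB_R')$ fixes a point in the tree factor of $\Min(\kappa)$. It acts trivially on the factor $\R$. So it fixes a line of $\XX$ pointwise, and therefore fixes an edge. This means that there are $u\in K$ and an edge group $H$ such that
\[
\varphi(\beta)=u\,c(\beta)\beta\,u^{-1}\quad\text{with }c(\beta)\in H,\quad\text{for all }\beta\in\BB_R'.
\]

If $H$ is $\langle s\rangle$, $Y_L$ or $sX_Ls^{-1}$, then $H$ is cyclic and $\BB_R$ acts trivially on it. Then $c$ is a homomorphism. It is trivial, because $\BB_R'$ is perfect for $|R|\ge5$~\cite{GL}. If $H$ is $X_R$ or $Y_R$, apply the retraction $K\rtimes\BB_R\to H\rtimes\BB_R$. By \eqref{norm} it takes $\varphi(\beta)$ to $\beta$. So $c(\beta)\beta=\bar u^{-1}\beta\bar u$, where $\bar u\in H$ is the image of $u$. In all cases, after conjugation by an element of $K$, we have $\varphi(\beta)=\beta$ for all $\beta\in\BB_{[2,n]}'$.

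It follows that $z=\sigma_i^{-1}\varphi(\sigma_i)\in K$ is the same for all $i\ge2$, and that it centralizes $\BB_{[2,n]}'$. By Corollary~\ref{tools}(2),
\begin{equation}\label{right}
\varphi(\sigma_i)=\sigma_iz\quad(2\le i\le n-1),\qquad z\in K^{\BB_{[2,n]}}.
\end{equation}

\emph{Step 3: The generator $\sigma_1$.} Let $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $\sigma_i=\delta^{-1}\sigma_{i+1}\delta$. Put $g=\varphi(\delta)^{-1}\delta$ and $z'=\delta^{-1}z\delta$. Then $g\in K$, and
\begin{equation}\label{left}
\varphi(\sigma_i)=g\sigma_iz'g^{-1}\quad(1\le i\le n-2),\qquad z'\in K^{\BB_{[1,n-1]}}.
\end{equation}
Comparing \eqref{right} and \eqref{left}, we see that $g$ centralizes $\BB_{[2,n-1]}'$, hence $\BB_{[2,n-1]}$. Consequently $z=gz'g^{-1}$.

By Corollary~\ref{tools}(3), there is $g_0\in K^{\BB_{[2,n]}}$ with $f_n(g_0)=f_n(g)$. Conjugate $\varphi$ by $g_0^{-1}$, replacing $z$ with $g_0^{-1}zg_0$ and $g$ with $g_0^{-1}g$. Then \eqref{right} and \eqref{left} still hold, and $f_n(g)=1$.

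The element $\varphi(\sigma_1)$ commutes with $\varphi(\BB_{[3,n]}')=\BB_{[3,n]}'$. So the three elements
\[
\sigma_1^{-1}\varphi(\sigma_1),\qquad z,\qquad \sigma_1z\sigma_1^{-1}
\]
lie in $K^{\BB_{[3,n]}}$. Each of them has image $f_n(z')$ under $f_n$, so they are equal by Corollary~\ref{tools}(3). Thus $\varphi(\sigma_1)=\sigma_1z$, and $z$ centralizes $\BB_n$.
\end{proof}

We turn to the two end generators. On the sphere they are found by closing the chain into a cycle of arcs, as in~\cite[Section~4]{PS1}. The rotation used below comes from~\cite{KP}.

\begin{lem}\label{sphere}
Let $m\ge4$. Suppose that $y_1\mapsto g$, $\sigma_i\mapsto\sigma_i$, $x_m\mapsto g'$ defines an endomorphism of $\MM_m$, and that $f_1(g)=f_m(g')=1$. Then $g=\tau_E$ and $g'=\tau_{E'}$ for disjoint petals $E$ at $u_1$ and $E'$ at $u_m$.
\end{lem}

\begin{proof}
Put $\delta=\sigma_1\cdots\sigma_{m-1}$ and $r=g\delta$. Then $r\sigma_ir^{-1}=\sigma_{i+1}$ for $1\le i\le m-2$. We have $r^2=(g\sigma_1g\sigma_1^{-1})\delta^2$, and the first factor commutes with $\sigma_1$. So $r^2\sigma_{m-1}r^{-2}=\sigma_1$. By (M1), $r$ permutes cyclically the classes of $a_1,\dots,a_{m-1}$ and $a_0=r(a_{m-1})$.

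A power of $r$ takes any two of these arcs to two arcs of the chain. So, in minimal position, cyclically consecutive arcs share exactly one endpoint, and the other pairs are disjoint. The $m$ arcs therefore form an embedded circle.

Let $r_0$ be the braid which slides each $u_i$ along this circle to the next marked point. In the braid group of an annulus around the circle we have $r_0=\tau_E\delta$, where $E$ is a petal at $u_1$ whose boundary runs parallel to the circle. The classes $r$ and $r_0$ permute the arcs in the same way. So $g\tau_E^{-1}=rr_0^{-1}$ centralizes $\BB_m$. It is killed by $f_1$, hence it is trivial by Corollary~\ref{tools}(3). Thus $g=\tau_E$, and symmetrically $g'=\tau_{E'}$.

If one of the petals has empty type, we can replace it with a tiny one, disjoint from the other. Otherwise $\partial E^+$ and $\partial E'^+$ are essential. Since $g$ and $g'$ commute, (M2) and (M3) allow us to make these two circles disjoint while keeping their positions relative to the chain. The disks $E^+$ and $E'^+$ are not nested, because of $u_1$ and $u_m$. They do not cover the sphere, because of $u_2$. So they are disjoint, and so are the petals inside them.
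\end{proof}

Corollary~\ref{tools}(1) lets us lift relations from $G$ to $\MM$, provided that the strands move in groups of at least two. This leads to the following.

\begin{prop}\label{petals}
Let $n\ge6$. Let $g\in C_G(\BB_{[2,n]})$ and $g'\in C_G(\BB_{[1,n-1]})$ satisfy $f_1(g)=f_n(g')=1$. Put
\[
h=g\sigma_1g\sigma_1^{-1},\qquad h'=g'\sigma_{n-1}g'\sigma_{n-1}^{-1}.
\]
Suppose that $[h,\sigma_1]=[h',\sigma_{n-1}]=[h,h']=1$. Then $g=\rho(\tau_E)$ and $g'=\rho(\tau_{E'})$ for disjoint petals $E$ at $u_1$ and $E'$ at $u_n$.
\end{prop}

\begin{proof}
The element $h$ is pure and centralizes $\BB_{[1,2]}\times\BB_{[3,n]}$. By Corollary~\ref{tools}(1), it has a unique lift $\tilde h\in\MM_n$ which centralizes this group.

Let $\bar g\in\MM_{n-2}$ be obtained from $\tilde h$ by deleting $u_2$ and one of $u_3,\dots,u_n$. By Corollary~\ref{tools}(3), the choice does not matter. The element $\bar g$ centralizes $\BB_{[2,n-2]}$. By \eqref{swap} we have $f_2(h)=f_2(g)f_1(g)=f_2(g)$. So $\rho(\bar g)$ is obtained from $g$ by deleting two strands other than $u_1$. In particular $\rho(f_1(\bar g))=1$. Since $f_1(\bar g)$ centralizes $\BB_{n-3}$, Corollary~\ref{tools}(1) gives $f_1(\bar g)=1$.

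The elements $g,\sigma_1,\dots,\sigma_{n-1}$ satisfy the defining relations of the subgroup $\langle y_1,\BB_n\rangle\simeq A[B_n]$ of $\MM_n$, with $h$ corresponding to $y_1y_2$. Let $b=\sigma_2\sigma_1\sigma_3\sigma_2$. Then $b\,y_1y_2\,b^{-1}=y_3y_4$, and $b$ commutes with $y_1y_2y_3y_4$. Hence $b$ commutes with $hbhb^{-1}$.

The braid $b$ normalizes $Q=\BB_{[1,2]}\times\BB_{[3,4]}\times\BB_{[5,n]}$, and $\tilde h$ centralizes $Q$. So $\tilde hb\tilde hb^{-1}$ and its conjugate by $b$ both lie in $C_\MM(Q)$. They have the same image in $G$. Since $n\ge6$, Corollary~\ref{tools}(1) shows that they are equal. Deleting $u_2$ and $u_4$ takes $b$ to $\sigma_1$ and $\tilde h$ to $\bar g$. Therefore $\bar g\sigma_1\bar g\sigma_1^{-1}$ commutes with $\sigma_1$.

Define $\tilde h'$ and $\bar g'$ symmetrically. Both $\tilde h$ and $\tilde h'$ centralize $\BB_{[1,2]}\times\BB_{[3,n-2]}\times\BB_{[n-1,n]}$, so they commute, by Corollary~\ref{tools}(1) again. Deleting $u_2$ and $u_{n-1}$ gives $[\bar g,\bar g']=1$.

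We can now apply Lemma~\ref{sphere} with $m=n-2$. It gives disjoint petals $E$ and $E'$ with $\bar g=\tau_E$ and $\bar g'=\tau_{E'}$. Insert two more marked points in the interior of the chain, so that $E$ and $E'$ become petals at $u_1$ and $u_n$. The elements $g$ and $\rho(\tau_E)$ of $C_G(\BB_{[2,n]})$ agree after two strands other than $u_1$ are deleted. They are equal by Corollary~\ref{tools}(3). The same holds for $g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\varphi$ is cyclic on $\BB_n$, so that all the $\varphi(\sigma_i)$ are equal. Each of $t_0$ and $t_n$ commutes with some $\sigma_i$, and they commute with each other. So $\varphi$ is abelian.

Otherwise, by Proposition~\ref{braid}, we may assume that $\varphi(\sigma_i)=\sigma_iz$ for all $i$, with $z\in C_G(\BB_n)$. Note that $z\in A[\Gamma']$. The element $\varphi(t_0)$ centralizes $\varphi(\BB_{[3,n]}')=\BB_{[3,n]}'$, hence $\BB_{[3,n]}$. It also commutes with $\sigma_3z$, so it commutes with $z$. The same is true of $\varphi(t_n)$. Hence $\varphi_0(t_i)=\varphi(t_i)z^{-1}$ defines a homomorphism $\varphi_0\colon A[\Gamma]\to A[\Gamma']$. It is the identity on $\BB_n$, and its image commutes with $z$.

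By Corollary~\ref{tools}(3), every element of $C_G(\BB_{[2,n]})$ can be written as
\begin{equation}\label{gw}
gw,\qquad\text{with } g\in C_G(\BB_{[2,n]}),\quad f_1(g)=1,\quad w\in C_G(\BB_n).
\end{equation}

\emph{Case 1: $t_0$ is a double end.} Write $u=\varphi_0(t_0)=gw$ as in \eqref{gw}. The element $u\sigma_1u\sigma_1^{-1}$ commutes with $\sigma_1$, so it has the same image under $f_1$ and $f_2$. By \eqref{swap}, this says that $f_2(u)$ commutes with $f_1(u)=f_1(w)=f_2(w)$. Since $f_2$ is injective on $C_G(\BB_{[2,n]})$, the element $w$ commutes with $u$.

Next, $u$ commutes with $\varphi_0(t_n)$, which lies in $C_G(\BB_{[1,n-2]})$. So $f_1(w)=f_1(u)$ commutes with $f_1(\varphi_0(t_n))$. Since $f_1$ is injective on $C_G(\BB_{[1,n-2]})$, the element $w$ commutes with $\varphi_0(t_n)$. Thus $w$ centralizes the image of $\varphi_0$. Finally, if an element of $C_G(\BB_n)$ commutes with $u$, then applying $f_1$ shows that it commutes with $w$, and hence with $g$.

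\emph{Case 2: $t_0$ is a fork.} The elements $\varphi_0(t_0),\sigma_2,\dots,\sigma_{n-1}$ satisfy the relations of $\BB_n$. Proposition~\ref{braid} gives $u\in G$, $\varepsilon\in\{\pm1\}$ and $z'\in C_G(\BB_n)$ with
\[
\varphi_0(t_0)=u\sigma_1^\varepsilon z'u^{-1},\qquad \sigma_i=u\sigma_i^\varepsilon z'u^{-1}\quad(2\le i\le n-1).
\]
Exponent sums in $\BB_n$ show that $\varepsilon=1$. Then $u$ centralizes $\BB_{[2,n]}'$, hence $\BB_{[2,n]}$, and so $z'=1$. Decomposing $u$ as in \eqref{gw}, we get $\varphi_0(t_0)=g\sigma_1g^{-1}$ with $g\in C_G(\BB_{[2,n]})$ and $f_1(g)=1$.

The element $g\sigma_1g^{-1}\sigma_1^{-1}$ commutes with $\sigma_1$. Its images under $f_1$ and $f_2$ are $f_2(g)^{-1}$ and $f_2(g)$, and they must be equal. Hence $g^2=1$. In this case we put $w=1$.

\emph{Conclusion.} Treat $t_n$ in the same way, obtaining $g'$ and $w'$. The elements $z,w,w'$ lie in $C_G(\BB_n)$ and centralize the image of $\varphi_0$. By the last observation of Case~1, they commute pairwise. So $\varphi=\psi\zeta$, where $\psi$ and $\zeta$ are the homomorphisms
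\begin{align*}
\psi(t_0)&=\varphi_0(t_0)w^{-1},&\psi(\sigma_i)&=\sigma_i,&\psi(t_n)&=\varphi_0(t_n)w'^{-1},\\
\zeta(t_0)&=zw,&\zeta(\sigma_i)&=z,&\zeta(t_n)&=zw'.
\end{align*}
The image of $\zeta$ is abelian and centralizes that of $\psi$.

We have $\psi(t_0)=g$ at a double end and $\psi(t_0)=g\sigma_1g$ at a fork. In both cases $h=g\sigma_1g\sigma_1^{-1}$ commutes with $\sigma_1$ and lies in $\psi(\langle t_0,t_1\rangle)$. Likewise $h'=g'\sigma_{n-1}g'\sigma_{n-1}^{-1}$ commutes with $\sigma_{n-1}$ and lies in $\psi(\langle t_{n-1},t_n\rangle)$. So $[h,h']=1$. By Proposition~\ref{petals}, $g=\rho(\tau_E)$ and $g'=\rho(\tau_{E'})$ for disjoint petals, of types $J$ and $J'$ say.

It remains to check admissibility. Suppose that $t_0$ is a fork, so that $g^2=1$, and that $J\ne\varnothing$. If $\infty\in J$, then $\pi(g)$ is the braid in which $u_1$ encircles the other strands. This braid has infinite order, so $\infty\notin J$. Deleting $u_2,\dots,u_n$ takes $g$ to the class of $\partial E$ in $G_1=\langle x_1\rangle*\langle y_1\rangle$. Up to conjugation this class is $x_1$, $y_1$ or $x_1y_1$, according as $J$ is $\{p\}$, $\{q\}$ or $\{p,q\}$. It has finite order only if $J$ is a single cone point. The same argument applies to $t_n$. Hence $(J,J')$ is admissible, and $\psi$ is the restriction of $\psi_{J,J'}$.
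\end{proof}

\begin{proof}[Proof of Proposition~\ref{centr}]
By Corollary~\ref{tools}(1), $\rho$ identifies $C_\MM(\BB_n)$ with $C_G(\BB_n)$, and the latter contains $Z_{J,J'}$. A class supported in the complement of $\Lambda$ commutes with $\BB_n$, $\tau_E$ and $\tau_{E'}$, so its image lies in $Z_{J,J'}$.

Conversely, let $w\in C_\MM(\BB_n)$ satisfy $\rho(w)\in Z_{J,J'}$, and put $h=\tau_E\sigma_1\tau_E\sigma_1^{-1}$. Then $\rho(h)=\psi_{J,J'}(y_1y_2)$ and $y_1y_2\in A[\Gamma]$, so $\rho(w)$ commutes with $\rho(h)$. Both $w$ and $h$ centralize $\BB_{[1,2]}\times\BB_{[3,n]}$, so they commute in $\MM$, by Corollary~\ref{tools}(1). We have $f_2(h)=f_2(\tau_E)$, and $f_2$ is injective on $C_\MM(\BB_{[2,n]})$. Hence $w$ commutes with $\tau_E$. In the same way it commutes with $\tau_{E'}$.

By (M1) and (M2), $w$ preserves the class of each $a_i$, that of $\partial E^+$ if $J\ne\varnothing$, and that of $\partial E'^+$ if $J'\ne\varnothing$. It also fixes each $u_i$. By the Alexander method, it has a representative which is the identity on the union of these arcs and circles. So $w$ is supported, up to isotopy, in the disks complementary to $\Lambda$.

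At most one of these disks contains more than one special point. If it contains $j\ge2$ of them, it contributes the pure braid group on $j$ strands, which embeds in $\MM_n$ by~\cite[Theorem~3.18]{FM}. This group is $\Z$ for $j=2$ and $F_2\times\Z$ for $j=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} D. Allcock, \emph{Braid pictures for Artin groups}, Trans. Amer. Math. Soc. 354 (2002), 3455--3474.

\bibitem{BM} R. W. Bell, D. Margalit, \emph{Injections of Artin groups}, Comment. Math. Helv. 82 (2007), 725--751.

\bibitem{BLM} J. S. Birman, A. Lubotzky, J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem{Bri} M. R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999), 2143--2146.

\bibitem{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

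\bibitem{Cas} F. Castel, \emph{Geometric representations of the braid groups}, Ast\'erisque 378 (2016).

\bibitem{CP} F. Castel, L. Paris, \emph{Endomorphisms of Artin groups of type $D$}, Algebr. Geom. Topol. 25 (2025), 3975--4008.

\bibitem{CC} R. Charney, J. Crisp, \emph{Automorphism groups of some affine and finite type Artin groups}, Math. Res. Lett. 12 (2005), 321--333.

\bibitem{CKM} L. Chen, K. Kordek, D. Margalit, \emph{Homomorphisms between braid groups}, arXiv:1910.00712.

\bibitem{CrP} J. Crisp, L. Paris, \emph{Artin groups of type $B$ and $D$}, Adv. Geom. 5 (2005), 607--636.

\bibitem{CV} M. Culler, K. Vogtmann, \emph{A group-theoretic criterion for property FA}, Proc. Amer. Math. Soc. 124 (1996), 677--683.

\bibitem{DHMS} R. De Pool, P. Huxford, D. Minahan, J. Schillewaert, \emph{Rigidity of maps between configuration spaces}, arXiv:2607.05826.

\bibitem{DG} J. L. Dyer, E. K. Grossman, \emph{The automorphism groups of the braid groups}, Amer. J. Math. 103 (1981), 1151--1169.

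\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FRZ} R. Fenn, D. Rolfsen, J. Zhu, \emph{Centralisers in the braid group and singular braid monoid}, Enseign. Math. 42 (1996), 75--96.

\bibitem{GL} E. A. Gorin, V. Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Mat. Sb. 78 (1969), 579--610.

\bibitem{KP} R. P. Kent IV, D. Peifer, \emph{A geometric and algebraic description of annular braid groups}, Internat. J. Algebra Comput. 12 (2002), 85--97.

\bibitem{Ore} S. Yu. Orevkov, \emph{Homomorphisms of commutator subgroups of braid groups with small number of strings}, Ann. Fac. Sci. Toulouse Math. 33 (2024).

\bibitem{PS1} L. Paris, I. Soroko, \emph{Endomorphisms of Artin groups of type $\tilde A_n$}, arXiv:2406.02484.

\bibitem{PS2} L. Paris, I. Soroko, \emph{Endomorphisms of Artin groups of type $B_n$}, arXiv:2409.12552.

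\bibitem{PS3} L. Paris, I. Soroko, \emph{Automorphisms of the Artin group of type $D_5$}, arXiv:2606.26082.

\bibitem{Sta} J. R. Stallings, \emph{Non-positively curved triangles of groups}, in: Group theory from a geometrical viewpoint, World Scientific, 1991, 491--503.

\end{thebibliography}

\end{document}
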